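\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newcommand{\ex}{\operatorname{ex}}

\title{\bf A short proof that the odd Hadwiger's conjecture\\ is ``almost'' decidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For each fixed $t$, Kawarabayashi gave a polynomial time algorithm that colors an $n$-vertex graph with $t-1$ colors, finds an odd $K_t$-minor, or reduces the graph to an odd minor with a tree-decomposition whose bags have size $O(\log n)$ or are nearly bipartite.

We give a short proof with a sharper third outcome. The nearly bipartite bags never occur, and the odd minor is certified not to be $(t-1)$-colorable. The proof works with a single clique minor or a single flat wall, and involves no vortices, higher surfaces or list coloring.
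\end{abstract}

\section{Introduction}

\subsection{Hadwiger's conjecture}

Hadwiger \cite{Had} conjectured that excluding a $K_t$-minor forces $(t-1)$-colorability. This holds for $t\le 6$ \cite{RST}, while a recent preprint \cite{OAI} gives counterexamples for large $t$. Robertson and Seymour (unpublished) and Kawarabayashi and Reed \cite{KR} treated the algorithmic question for fixed $t$: given a graph, find a coloring, a $K_t$-minor, or a counterexample of a simple kind.

\subsection{The odd Hadwiger's conjecture}

An \emph{odd minor} of $G$ arises from a subgraph of $G$ by contracting all the edges of a cut. Gerards and Seymour (see \cite{JT}) conjectured that excluding $K_t$ as an odd minor is already enough for $(t-1)$-colorability. K\"uhn, Sauermann, Steiner and Wigderson \cite{KSSW} disproved this for all large $t$. A \emph{minimal counterexample} for the case $t$ is a graph that has no odd $K_t$-minor and no $(t-1)$-coloring, although all its proper odd minors are $(t-1)$-colorable. Kawarabayashi \cite{K} described the structure of these graphs.

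\subsection{Structure theorem}

The proof in \cite{K} starts from the decomposition of odd-minor-free graphs into nearly bipartite and nearly embedded pieces \cite{DHK10}, and most of it analyzes the embedded pieces. We use only local structure: a theorem of Geelen et al.\ on clique minors, the two paths theorem, and the flat wall theorem with linear bounds. These are stated in Section~\ref{sec:structure}, and none of them concerns coloring. Like \cite{K}, we also need the Four Color Theorem.

\subsection{Results}

The main theorem of \cite{K} is the following.

\begin{theorem}[Kawarabayashi]\label{old}
For each fixed $t$, a polynomial time algorithm takes an $n$-vertex graph $G$ to one of three outcomes:
\begin{enumerate}
\item a $(t-1)$-coloring of $G$;
\item an odd $K_t$-minor of $G$;
\item the odd minor $H$ left when all reductions have been made has a tree-decomposition in which each torso either has at most $f_1(t)\log n$ vertices, or becomes bipartite on deleting at most $f_2(t)$ vertices and has degree at most $f_3(t)$ in the tree.
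\end{enumerate}
\end{theorem}

We prove it in the following form.

\begin{theorem}\label{main}
For each $t\ge2$ there are a constant $f(t)$ and a polynomial time algorithm that, given a graph $G$, returns
\begin{enumerate}
\item a $(t-1)$-coloring of $G$, or
\item an odd $K_t$-minor of $G$, or
\item an odd minor $H$ of $G$ that is not $(t-1)$-colorable, with a tree-decomposition of $H$ whose bags have at most $f(t)\log|H|$ vertices.
\end{enumerate}
Moreover, every minimal counterexample $H$ for the case $t$ has such a tree-decomposition.
\end{theorem}

To deduce Theorem~\ref{old}, recall that a reduction in \cite{K} is a passage to an odd minor all of whose $(t-1)$-colorings extend to the original graph. Our $H$ has no such coloring, so passing from $G$ to $H$ is a reduction. Any graph obtained by further reductions is a minor of $H$ and inherits its tree-decomposition. Thus, whichever reductions remain, the final graph has a decomposition with bags of the first kind only.

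The words ``all reductions'' need a comment. The algorithm of \cite{K} makes the reductions that its proof exhibits. Neither that algorithm nor ours searches through all odd minors, so neither certifies that its output is a \emph{minimal} counterexample. Any family of reductions that can be found in polynomial time can be exhausted on $H$, and the last sentence of Theorem~\ref{main} covers the counterexamples that have no reduction of any kind. If $G$ is first tested for an odd $K_t$-minor by \cite{KRW}, then our $H$ is certified to be a counterexample. In \cite{K}, the nearly bipartite bags leave $\chi(H)$ undetermined by one.

\section{Overview of the proof}

We show that a graph of tree-width much larger than $\log n$ has an odd $K_t$-minor, or can be colored from colorings of smaller odd minors. Such a graph has a large clique minor, or a flat wall of height a large multiple of $\log n$.

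Two steps account for most of the saving. The first is to \emph{fold} a bipartite region onto a single edge (Lemma~\ref{fold}). This handles large clique minors and bipartite walls alike. In a wall with odd cycles everywhere, we can instead choose the parities of paths freely. Let $Z'$ be the set of apex vertices attached to such a wall. We may then assume that $G-Z'$ is $4$-connected and $|Z'|\le t-5$. If equality holds, then $G-Z'$ is planar.

The second step treats $|Z'|\le t-6$. A planar region of minimum degree seven grows exponentially, so the wall encloses a vertex with at most six neighbors outside $Z'$. Contracting a star at this vertex reduces the graph.

Several ingredients are due to others. The division into cases by $|Z'|$ comes from \cite{K}, and so do the ideas of Lemmas~\ref{flex} and~\ref{pendant}, which we prove afresh. Lemma~\ref{star} is Dirac's argument \cite{Dirac}, used for odd minors in \cite{K}. For ordinary minors, the full decomposition theorem was already avoided in \cite{KR}. Linking terminals to a clique minor, and passing to a subwall on which the apex vertices attach uniformly, go back to Robertson and Seymour \cite{RS13}.

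\section{Preliminaries}

Fix $t\ge2$ and put $k=t-1$. A \emph{coloring} is a proper $k$-coloring, and constants depend only on $t$. Graphs are simple and $n=|G|$ is the number of vertices of $G$. We often identify a vertex set with the subgraph it induces. By $N(C)$ we mean the set of vertices outside $C$ with a neighbor in $C$.

\paragraph{Models.}
A \emph{model} of $H$ in $G$ consists of disjoint connected sets, called \emph{nodes}, one for each vertex of $H$, such that adjacent vertices have adjacent nodes. It is \emph{odd} if the vertices can be given signs so that each node is connected by edges whose ends have opposite signs, and each edge of $H$ is represented by an edge whose ends have equal signs. The odd minors of $G$ are the graphs with an odd model in $G$. Odd models compose, by multiplying signs.

\paragraph{Links.}
A \emph{link} between disjoint sets $T$ and $T'$ is a pair of $T$--$T'$ paths with the same ends and different parities. Its \emph{interior} is the set of inner vertices of the two paths.

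\begin{fact}\label{parity}
In a $2$-connected non-bipartite graph, any two distinct vertices are joined by a link.
\end{fact}

Indeed, join them to an odd cycle by two disjoint paths, and go around the cycle either way.

\section{Structure theorems}\label{sec:structure}

\subsection{Clique models}

\begin{theorem}[Geelen, Gerards, Reed, Seymour and Vetta \cite{GGRSV}]\label{geelen}
Let $N$ be sufficiently large in terms of $t$. Given a $K_N$-model in $G$, one can find in polynomial time an odd $K_t$-model, or a set $Z$ of at most $8t$ vertices such that the block of $G-Z$ meeting all the nodes that avoid $Z$ is bipartite.
\end{theorem}

The proof in \cite{GGRSV} is algorithmic. Alternatively, one can find $Z$ by exhaustive search, or else the odd model by \cite{KRW}.

\subsection{Crosses}

Let $\Omega$ be a cyclically ordered set of at least four vertices of a graph $F$. A \emph{cross} on $\Omega$ is a pair of disjoint paths whose four ends lie in $\Omega$ and alternate. We use the two paths theorem in the following form.

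\begin{theorem}\label{twopaths}
Suppose that $F$ has no cross on $\Omega$. Then the vertices that cannot be separated from $\Omega$ by deleting at most three other vertices induce a planar graph.
\end{theorem}

This is \cite[Theorem 1.3]{KTW}, applied after adding a cycle on $\Omega$. The vertices in question survive the removal of the $3$-separations there.

\subsection{Flat walls}

An \emph{$r$-wall} is a subdivision of the usual brick wall with $r$ rows and $r$ columns; see \cite{KTW}. Its outer cycle is its \emph{perimeter}. Its \emph{pegs} are the vertices that had degree two before subdividing. They lie on the perimeter and include the ends of every row.

Call a wall $W$ \emph{flat} in $F$ if it lies in an induced subgraph $K$ of $F$ such that $K$ has no cross on the pegs, and only vertices on the perimeter of $W$ have neighbors outside $K$. This is implied by flatness in the sense of \cite{KTW}.

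\begin{theorem}\label{flat}
For every $N$ there are constants $c,\alpha$ and a polynomial time algorithm that, given $G$ and $r$, finds a $K_N$-model, a tree-decomposition of width at most $cr$, or a set $Z$ of at most $\alpha$ vertices and a flat $r$-wall in $G-Z$.
\end{theorem}

This combines three results. A $K_N$-model can be found in polynomial time if there is one \cite{RS13}. In a $K_N$-minor-free graph, one can find an $R$-wall or a tree-decomposition of width $O(R)$ in polynomial time, with $R$ part of the input \cite{DH,DHK05}; see also \cite[Theorem 1.4]{GSTW}. Finally, \cite[Theorem 1.9]{KTW} obtains $Z$ and the flat wall from an $R$-wall with $R=O(r)$.

Let $W$ be flat in $G-Z$. Our \emph{subwalls} are formed by at least ten consecutive rows and columns of $W$, and avoid its two outer layers. The \emph{interior} of a subwall $W'$ with perimeter $D$ is the component $I$ of $G-Z-D$ that contains $W'-D$. Its \emph{compass} is $I\cup D$. Thus $N(I)\subseteq D\cup Z$.

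We recall the standard fact that $I$ contains no vertex of $W-W'$. Otherwise some path in $K$ meets $W$ only in its ends $u\in W'-D$ and $v\in W-W'$. These lie on no common brick. So $W$ contains a path between pegs that separates $u$ from $v$, and paths from $u$ and $v$ to pegs on their own sides. This gives a cross.

It follows that compasses lie in $K$, that disjoint subwalls have disjoint compasses, and that a subwall contained in $W'-D$ has its compass in $I$.

\section{Minimal counterexamples and reductions}

The \emph{excess} of $G$ is $\ex(G)=\max\{|G|-k,0\}$. A \emph{reduction step} for $G$ is a procedure that colors $G$ in polynomial time after requesting, one at a time, colorings of odd minors $G_1,\dots,G_q$ of $G$, where $q\ge0$,
\begin{equation}\label{size}
|G_i|<|G|\ \text{ for all $i$},\qquad\text{and}\qquad \sum_i\ex(G_i)\le\ex(G).
\end{equation}
When $q=1$, the second condition follows from the first. A minimal counterexample has no reduction step. Every proof below constructs its step, and the odd models involved, in polynomial time from the given data.

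\begin{lemma}\label{star}
If $J\subseteq N(v)$ is nonempty and independent, and $\deg(v)-|J|\le k-2$, then $G$ has a reduction step.
\end{lemma}

\begin{proof}
Delete $v$ and identify the vertices of $J$. This is an odd minor: take $J\cup\{v\}$ as a node and make only $v$ negative. A coloring of it gives a coloring of $G-v$ with at most $k-1$ colors on $N(v)$.
\end{proof}

\begin{lemma}[Folding]\label{fold}
Let $U$ induce a bipartite graph with sides $A,B$, where $|U|\ge3$. Let $T_A,T_B\subseteq U$ be disjoint, adjacent, connected sets. Suppose that every vertex outside $U$ with a neighbor in $A$ has one in $T_A\cap A$, and that every vertex outside $U$ with a neighbor in $B$ has one in $T_B\cap B$. Then $G$ has a reduction step.
\end{lemma}

\begin{proof}
Identify $A$ to one vertex and $B$ to another. Any coloring of the resulting graph pulls back to $G$. For an odd model, take the nodes $T_A$, $T_B$ and the single vertices outside $U$. Make $T_A\cap B$ and $T_B\cap A$ negative and everything else positive. Edges inside $T_A$ or $T_B$ have ends of opposite signs, and edges between them have ends of equal signs. By hypothesis, all the other edges needed exist with positive ends.
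\end{proof}

A \emph{pattern} on a set $S$ is a partition $\pi$ of $S$ into independent sets. For a subgraph $F$ containing $S$, we obtain $F/\pi$ by identifying each class to a vertex and making these vertices pairwise adjacent.

A \emph{frame} for $S$ consists of disjoint trees $T_s\ni s$, for $s\in S$, and a path between each two of the trees. The interiors of these paths must be disjoint from each other and from the trees. The \emph{route} from $s$ to $s'$ runs through $T_s$, the path for this pair, and $T_{s'}$. The frame \emph{fits} $\pi$ if all routes within a class are even, and each two classes are joined by at least one odd route.

\begin{lemma}\label{frame}
Suppose that a frame for $S$ fits $\pi$, and let $R$ be its set of vertices outside $S$. Then $(G-R)/\pi$ is an odd minor of $G$.
\end{lemma}

\begin{proof}
Make all vertices outside $R$ positive, and let the signs alternate in each tree. Orient each path, say from $T_s$ to $T_{s'}$. Assign its interior to $s$, and continue the alternation from $T_s$ along this interior. The last edge of the path has ends of opposite signs exactly when the route is even. As the node of a class, take the trees of its members and the interiors assigned to them.
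\end{proof}

We use this to extend colorings. Let $N(C)\subseteq S$, let $\pi$ consist of the color classes of a coloring $\varphi$ of $S$, and suppose that a frame avoiding $C$ fits $\pi$. Then
\begin{equation}\label{extend}
\parbox{0.82\textwidth}{\it $G[C\cup S]/\pi$ is an odd minor of excess at most $|C|$, and any coloring of it, after permuting the colors, extends $\varphi$ to $C$.}
\end{equation}

A \emph{flexible frame} is defined like a frame, with links in place of paths. By choosing one path from each link, we can make it fit any pattern.

\begin{lemma}\label{flex}
Suppose that $S$ has a flexible frame.
\begin{enumerate}
\item[\rm(a)] If $|S|\ge t$, then $G$ has an odd $K_t$-minor.
\item[\rm(b)] If the frame avoids a nonempty set $C$ with $N(C)\subseteq S$, and at least $k$ vertices lie outside $C\cup S$, then $G$ has a reduction step.
\end{enumerate}
\end{lemma}

\begin{proof}
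For (a), apply Lemma~\ref{frame} to the partition into singletons. For (b), request a coloring of $G-C$, which has excess $\ex(G)-|C|$, and apply \eqref{extend}.
\end{proof}

Given a set $Z$, a \emph{pendant} is a connected set $C$ in $G-Z$ with exactly one neighbor $w$ outside $Z$, its \emph{root}, such that each vertex of $C$ has a link to $w$ in $C\cup\{w\}$. For example, root the block tree of a component of $G-Z$ at some block. Any other non-bipartite block, with its descendants and without its parent cut vertex, is a pendant by Fact~\ref{parity}.

\begin{lemma}\label{pendant}
Let $|Z|\le s$ and put $m(s)=3(s^2+k)2^{s^2}$. If a component of $G-Z$ contains $m(s)$ pairwise disjoint and non-adjacent pendants, then $G$ has a reduction step.
\end{lemma}

\begin{proof}
For each pendant $C$ and each two vertices of $N(C)\cap Z$, fix a path between them through $C$. Put $p=s^2+k$. There are $3p$ pendants $C_1,\dots,C_{3p}$ that agree in the set $S=N(C_i)\cap Z$ and in the parities of all these paths. Divide them into three groups of $p$, the first being $C_1,\dots,C_p$.

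Each group gives a frame for $S$ whose trees are single vertices. In it, an adjacent pair is joined by its edge, and any other pair by its fixed path in a pendant of its own. The parities do not depend on the group. Starting from singletons, merge two classes as long as no odd route joins them. This gives a pattern $\pi$ that all three frames fit.

By Lemma~\ref{frame} for the first group, we may request a coloring of $(G-C_1-\dots-C_p)/\pi$. It gives a coloring $\varphi$ of $G-C_1-\dots-C_p$ whose classes on $S$ are those of $\pi$.

Let $i\le p$ and let $w$ be the root of $C_i$. We enlarge the frame of the second group to a frame for $S\cup\{w\}$. Deleting all $3p$ pendants from their component leaves a connected graph containing their roots. Let $T_w$ be a spanning tree of it. Each $z\in S$ has a link to $T_w$ through a pendant of its own in the third group. Choose the route from $z$ to $w$ to be even exactly when $\varphi(z)=\varphi(w)$. This frame avoids $C_i$ and fits the color classes, so \eqref{extend} extends $\varphi$ to $C_i$.

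These extensions combine, since the pendants are non-adjacent. The first request has excess at most $\ex(G)-\sum_{i\le p}|C_i|$, because $p\ge k$. So \eqref{size} holds.
\end{proof}

\section{Dealing with a large clique model}

\begin{lemma}\label{clique}
There is a constant $N$ such that a $K_N$-model in $G$ yields an odd $K_t$-model or a reduction step.
\end{lemma}

\begin{proof}
Put $s=2(8t+m(8t))$, and take $N\ge s+(s+2)^2$ large enough for Theorem~\ref{geelen}. We may assume that this theorem gives a set $Z$ and a bipartite block $Q$ of $G-Z$. Root the block tree at $Q$. The non-bipartite blocks whose ancestors are all bipartite give disjoint, non-adjacent pendants. By Lemma~\ref{pendant}, we may assume that there are fewer than $m(8t)$ of them. Let $Y$ consist of $Z$ and their roots.

At least $(s+2)^2$ nodes avoid $Y$, and they lie in one component $V_0$ of $G-Y$. This component meets $Q$, so it avoids the pendants. Hence it is bipartite, say with sides $A,B$. Form a bipartite graph $F$ from $G[V_0]$ by adding two \emph{terminals} $y_A,y_B$ for each $y\in Y$, adjacent to $N(y)\cap A$ and $N(y)\cap B$ respectively. There are at most $s$ terminals.

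Initially, call all nodes in $V_0$ \emph{live}. An \emph{arm} is a connected set in $F$ that contains a terminal, and is disjoint from and adjacent to every live node. We maintain $\nu$ disjoint arms, starting with $\nu=0$. Contract each live node to a vertex, and look for $\nu+1$ disjoint paths from terminals to contracted vertices. If they exist, stop each at its first contracted vertex and declare these $\nu+1$ nodes no longer live. The paths with their final nodes are then $\nu+1$ disjoint arms, and we repeat.

The process stops with $\nu\le s$. At most $s(s+1)/2$ nodes have been lost, so at least $s+3$ are live. By Menger's theorem, a set $X$ of at most $\nu$ vertices meets all paths from terminals to contracted vertices. Some contracted vertex is not in $X$, so every arm meets $X$. Therefore $X$ consists of exactly one vertex from each arm. In particular, it contains no contracted vertex.

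Let $U$ be the component of $F-X$ containing the live nodes. It contains no terminal, so $U\subseteq V_0$. Let $T_A,T_B$ be two live nodes. The neighbors in $U$ of any $x\in X$ all lie on one side. If this side is $A$, take a path from $x$ through its arm to $T_A$, and add all of it except $x$ to $T_A$. Do likewise for $B$. The sets $T_A,T_B$ remain disjoint, adjacent, connected subsets of $U$.

Suppose that a vertex $y$ of $G-U$ has a neighbor in $U\cap A$. Then either $y\in X$, or $y\in Y$ and $y_A\in X$. In both cases $y$ has a neighbor in $T_A\cap A$. The same holds for $B$, so Lemma~\ref{fold} applies.
\end{proof}

\section{Refinement of the wall}\label{sec:refine}

Fix $N$ as in Lemma~\ref{clique}, and let $\alpha$ be given by Theorem~\ref{flat}.

We shall route one fixed plane graph $\Gamma$ through the wall. Start from a wheel with hub $0$ and rim $1,2,3,4$. Add edges $11',22',33',44'$ to four new vertices in the outer face. Then add $\alpha$ further leaves at each of $0,\dots,4$, and $\alpha^2$ isolated edges. Subdividing every edge once gives $\Gamma$. Choose $M\ge m(\alpha)$ so that the $M\times M$ grid has a model of $\Gamma$ in which the nodes of $1',\dots,4'$ contain the four corners in order. To see that $M$ exists, draw $\Gamma$ in a square with these vertices at the corners and take a fine grid.

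A \emph{station of order $h$} consists of concentric subwalls $W_0\subseteq\dots\subseteq W_h$, each avoiding the perimeter of the next, and an aligned $M\times M$ array of disjoint $h$-subwalls of $W_0$ that avoid its perimeter. The latter are its \emph{tiles}. Write $D_j$ and $I_j$ for the perimeter and interior of $W_j$, so that $I_j\cup D_j\subseteq I_{j+1}$. There is a constant $\Lambda$ such that every $\Lambda h$-wall, for $h\ge10$, contains four disjoint stations of order $h$ that avoid its perimeter. Put
\[
\rho=\lceil\log_{7/6}n\rceil+10,\qquad r=\Lambda^{2\alpha+3}\rho+4.
\]
In this section and the next, $W$ is a flat $r$-wall in $G-Z$, where $|Z|\le\alpha$.

For a subwall with interior $I$, consider the following statements, at most $2\alpha+2$ in all:
\begin{itemize}
\item $z$ has a neighbor in $I$ (one statement for each $z\in Z$);
\item $I\cup\{z\}$ is not bipartite (one statement for each $z\in Z$);
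\item $I$ is not bipartite;
\item $I$ contains a pendant.
\end{itemize}
Each stays true when $I$ is enlarged. Start with a $\Lambda^{2\alpha+3}\rho$-subwall and choose four stations in it as above. If one of their tiles satisfies fewer statements than the current wall, pass to that tile and repeat. This happens at most $2\alpha+2$ times. We end with a subwall, with interior $I^*$ say, and four stations of order $h\ge\rho$ in it, such that
\begin{equation}\label{uniform}
\text{\it the interior of every tile satisfies the same statements as $I^*$.}
\end{equation}

\begin{lemma}\label{oddtiles}
Either $G$ has a reduction step, or any two vertices on the perimeter of a tile are joined by a link in its compass.
\end{lemma}

\begin{proof}
Suppose that $I^*$ contains a pendant. Then so does the interior of each tile. These pendants are disjoint and non-adjacent, so Lemma~\ref{pendant} applies.

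Suppose next that $I^*$ is bipartite, with sides $A,B$. By \eqref{uniform}, a vertex of $Z$ with a neighbor on one side has a neighbor on that side in the interior of every tile. Take a station and put $U=I_0\cup(N(I_0)\cap B)$. Let $T_A$ be the interior of one of its tiles, and let $T_B=U\setminus T_A$. The set $T_B$ is connected, because $U$ is connected and the neighbors of $T_A$ in $U$ lie on the perimeter of the tile. Also, $T_B$ contains the interior of another tile. Hence the vertices of $Z$ satisfy the hypothesis of Lemma~\ref{fold}. Any other vertex outside $U$ has no neighbor in $U\cap A$ or in $T_A$, and so satisfies it too.

In the remaining case, the compass of each tile has a non-bipartite block. This is the block containing the tile, since any other would give a pendant in the interior. Fact~\ref{parity} completes the proof.
\end{proof}

\section{Dealing with small separations and crosses}\label{sec:cross}

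Assume the second outcome of Lemma~\ref{oddtiles}. Put
\[
Z'=N(I^*)\cap Z,\qquad G^*=G-Z'.
\]
Each vertex of $Z'$ has a neighbor in the interior of every tile. In $G^*$, all neighbors of $I_j$ lie on $D_j$.

Take any of the four stations. Follow the middle row of each corner tile away from the array until it ends at a peg of $W$. The first vertices of these four paths on $D_0$ are the \emph{ports} $p_1,\dots,p_4$, in cyclic order. The parts from the ports onward are the \emph{legs}. The legs are disjoint, avoid $I_0$, and meet every $D_j$. Three vertices cannot meet four disjoint cycles, or all four legs. This gives the following.

\begin{fact}\label{rings}
Let $|X|\le3$, and let a path $P$ of $G^*-X$ meet four of the cycles $D_j$. Then $P$ is joined to a port, and to a peg of $W$, in $W-I_0-X$.
\end{fact}

\begin{lemma}\label{route}
There are disjoint connected sets $T_0,\dots,T_4\subseteq I_0$ and links joining
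\begin{itemize}
\item $T_i$ to $T_0$, to $T_{i+1}$ and to $p_i$, for $1\le i\le4$, where $T_5=T_1$;
\item each vertex of $Z'$ to each of $T_0,\dots,T_4$ and to each other vertex of $Z'$.
\end{itemize}
The interiors of these links lie in $I_0$ and are disjoint from each other and from the sets $T_i$.
\end{lemma}

\begin{proof}
Join neighboring tiles by segments of their middle rows or columns. The compasses of the tiles, with these segments, form a model of the $M\times M$ grid in $I_0$, and hence give a model of $\Gamma$. Let $T_i$ be the node of $i$. A path that follows a subdivided edge of $\Gamma$ passes through a tile of the middle node, entering and leaving at distinct perimeter vertices. By Lemma~\ref{oddtiles} it can be made a link. Extend these links through the nodes of $1',\dots,4'$ to the ports, and through the nodes of the other vertices of degree one to the required vertices of $Z'$.
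\end{proof}

Concatenating two links through $T_4$ gives a link from $T_3$ to $T_1$. Thus
\begin{equation}\label{four}
\text{\it $T_0,T_1,T_2,T_3$ and the vertices of $Z'$ are pairwise linked, forming a flexible frame.}
\end{equation}

\begin{lemma}\label{connected}
Either $G$ has a reduction step, or $G^*$ is $4$-connected.
\end{lemma}

\begin{proof}
Let $S$ be a minimum vertex cut of $G^*$, possibly empty, and suppose that $|S|\le3$. Choose a station for which $I_h\cup D_h$ avoids $S$. Let $C$ be a component of $G^*-S$ not containing this station.

There are $|S|$ disjoint paths from $S$ to the ports in $G^*-I_0$. Indeed, if $|X|<|S|$, then $G^*-X$ is connected and has a path from $S$ to $D_0$. Stopped at its first vertex on $D_0$, this path avoids $I_0$ and meets $D_0,\dots,D_3$. By Fact~\ref{rings}, $X$ does not separate $S$ from the ports in $G^*-I_0$, and Menger's theorem applies.

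Each of the paths meets $S$ only in its first vertex, so it avoids $C$. By symmetry we may assume that they end among $p_1,p_2,p_3$. Prolong each from $p_i$ to $T_i$. Then \eqref{four} gives a flexible frame for $S\cup Z'$ that avoids $C$, and Lemma~\ref{flex}(b) applies.
\end{proof}

\begin{lemma}\label{planar}
Suppose that $G^*$ is $4$-connected. Then $I_{h-3}$ induces a planar graph. If, in addition, $G^*-I_0$ has no cross on the ports, then $G^*$ is planar.
\end{lemma}

\begin{proof}
Let $v\in I_{h-3}$, and let $X$ be a set of at most three other vertices. There is a path from $v$ to $D_h$ in $G^*-X$. Stopped at its first vertex on $D_h$, it lies in $I_h\cup D_h\subseteq K$ and meets $D_{h-3},\dots,D_h$. By Fact~\ref{rings}, $X$ does not separate $v$ from the pegs in $K$. So Theorem~\ref{twopaths} gives the first assertion.

Similarly, a vertex $v\notin I_4$ has a path to $D_0$ in $G^*-I_0-X$, and this path meets $D_0,\dots,D_3$. So three other vertices cannot separate $v$ from the ports in $G^*-I_0$. If there is no cross, Theorem~\ref{twopaths} shows that $G^*-I_4$ is planar.

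All neighbors of $I_4$ in $G^*$ lie on the cycle $D_4\subseteq I_5$. Hence $I_5\setminus I_4$ is connected and has the same neighbors on $D_5$ as $I_5$. Therefore contracting $I_5$ to a vertex $x$ makes $G^*$ planar. In a drawing of this graph, the edges around $x$ reach $D_5$ in its cyclic order. By the first assertion $I_5\cup D_5$ is also planar, and the connected set $I_5$ lies on one side of $D_5$. So $I_5$ and its incident edges can be drawn in a disk, with its neighbors on the boundary in the same cyclic order. Substituting this disk for the star at $x$ gives a plane drawing of $G^*$.
\end{proof}

\section{Finale}

\begin{lemma}\label{wall}
With $r$ and $\alpha$ as in Section~\ref{sec:refine}, a flat $r$-wall in $G-Z$, where $|Z|\le\alpha$, yields an odd $K_t$-model or a reduction step.
\end{lemma}

\begin{proof}
By Lemmas~\ref{oddtiles} and~\ref{connected}, we may assume that we are in the setting of Section~\ref{sec:cross} and that $G^*$ is $4$-connected. Fix a station.

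\medskip\noindent\emph{Case 1: $|Z'|\ge k-3$.}
Then \eqref{four} and Lemma~\ref{flex}(a) give an odd $K_t$-model.

\medskip\noindent\emph{Case 2: $|Z'|=k-4$.}
If $G^*$ is planar, color it with four colors by the algorithm of \cite{RSST}, and use the other colors on $Z'$. Otherwise $G^*-I_0$ has a cross on the ports, by Lemma~\ref{planar}, and we can find it in polynomial time \cite{RS13}. Together with the links from $T_i$ to $p_i$, it gives links from $T_1$ to $T_3$ and from $T_2$ to $T_4$. Now $T_0,\dots,T_4$ and the vertices of $Z'$ form a flexible frame with $t$ trees, and Lemma~\ref{flex}(a) applies.

\medskip\noindent\emph{Case 3: $|Z'|\le k-5$.}
First, $I_{h-4}$ contains no $K_4$. Otherwise, by $4$-connectivity, each vertex of the $K_4$ has a path in $G^*$ to $D_{h-4}$ that avoids the other three. These paths and $D_{h-4}$ give a $K_5$-minor in $I_{h-3}$, contrary to Lemma~\ref{planar}.

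Next, suppose that every vertex of $I_{h-5}$ has degree at least seven in $G^*$. For $j\le h-5$, all edges of $G^*$ incident with $I_j$ lie in the planar graph induced by $I_{j+1}$. So Euler's formula gives $7|I_j|<6|I_{j+1}|$. Then $|I_{h-4}|>(7/6)^{h-4}\ge n$, which is impossible.

Hence some $v\in I_{h-5}$ has degree $d\in\{4,5,6\}$ in $G^*$. Its neighbors in $G^*$ lie in $I_{h-4}$ and so span no triangle. They therefore include an independent set $J$ of size $d-3$; for $d=6$ this is the Ramsey number $R(3,3)=6$. Since $\deg_G(v)-|J|\le3+|Z'|\le k-2$, Lemma~\ref{star} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $H$ be any graph with more than $k$ vertices. Apply Theorem~\ref{flat} to $H$, with $r=O(\log|H|)$ as in Section~\ref{sec:refine}, and then Lemma~\ref{clique} or Lemma~\ref{wall}. In polynomial time we obtain an odd $K_t$-model, a reduction step, or a tree-decomposition whose bags have at most $f(t)\log|H|$ vertices. For a minimal counterexample only the last is possible. This proves the final assertion of the theorem.

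To color $G$, use this procedure recursively, starting with $H=G$. Every graph $H$ encountered is an odd minor of $G$, with a known model.
\begin{itemize}
\item If $|H|\le k$, give its vertices distinct colors.
\item If we find an odd $K_t$-model, lift it to $G$ and stop.
\item If we find a reduction step, carry it out, answering its requests recursively.
\item If we find a tree-decomposition, run the usual dynamic program over the colorings of its bags. Each bag has at most $k^{f(t)\log|H|}=|H|^{O(1)}$ colorings. Return a coloring of $H$ if there is one. Otherwise stop and output $H$ with its decomposition.
\end{itemize}
By \eqref{size}, the recursion has depth at most $n$, and the excesses at each depth sum to at most $n$. So there are at most $n^2$ calls on graphs with more than $k$ vertices, and the running time is polynomial.
\end{proof}

\end{document}
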